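\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\hvol}{\widehat{\vol}}

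\title[K\"ahler--Einstein metrics on toric hypersurfaces]{K\"ahler--Einstein metrics on toric hypersurfaces with diagonal symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q20 (Primary) 14J45, 14M25, 14B05 (Secondary)}
\keywords{K\"ahler--Einstein metric, K-stability, toric hypersurface, T-variety, normalized volume}

\begin{document}
\begin{abstract}
We extend the barycenter criterion of Wang and Zhu from toric manifolds to nondegenerate Fano hypersurfaces in them whose equation is a polynomial in proper powers of the Cox coordinates. Squares suffice if the hypersurface is proportional to the anticanonical class, and twelfth powers suffice in general. The criterion is necessary and sufficient for the existence of a K\"ahler--Einstein metric, and it consists of one explicit inequality for each toric divisor. The same method computes the normalized volume of every Newton nondegenerate klt hypersurface singularity defined by a polynomial in proper powers of the variables.
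\end{abstract}
\maketitle

\section{Introduction}
A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS,Tian15,Berman}. This condition involves all divisorial valuations, and there are few classes of manifolds for which it has been reduced to a finite computation. The model is the theorem of Wang and Zhu \cite{WZ}: a toric Fano manifold is K\"ahler--Einstein if and only if the barycenter of its polytope is the origin. It was preceded by the result of Batyrev and Selivanova on symmetric toric manifolds \cite{BS}.

S\"u\ss{} \cite{Suess} carried the symmetric case over to actions of smaller tori and showed that divisors with nontrivial finite stabilizers favour the existence of a metric. Ilten and S\"u\ss{} then gave a complete criterion in complexity one \cite{IS}. In higher complexity the known examples mostly have a quotient which is a hyperplane arrangement, where Fujita's criterion \cite{FujArr} applies. This is the setting of general arrangement varieties \cite{Cable}, of Fermat hypersurfaces \cite{Tian87,AGP,Zhuang} and of Brieskorn--Pham singularities \cite{LST}. General Fano complete intersections in projective space were recently shown to be K-polystable \cite{CDG}. For arbitrary smooth hypersurfaces in projective space see \cite{LiuXu,XZopen}.

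We prove a criterion of Wang--Zhu type for hypersurfaces in toric manifolds of any dimension and Picard number. The equation may have arbitrarily many monomials, and the automorphism group may be finite.

Let $Y$ be a projective toric manifold of dimension $n+1$, with invariant prime divisors $D_i$ and Cox coordinates $x_i$. A hypersurface $X\subset Y$ is \emph{nondegenerate} if it meets each torus orbit transversally or not at all. Then $X$ is smooth and nef. We always assume that its Newton polytope $\Delta$ has dimension at least two, so that $X$ is connected. A subtorus acts on $X$ with complexity $\dim\Delta-1$. Suppose that $L=-K_Y-X$ is ample. Let $P_s$ be the polytope of $L+sX$, and let $\ell_{i,s}$ be the lattice distance from its $i$-th facet. We put
\begin{equation}\label{eq:e}
V(s)=\vol(P_s),\qquad V_i(s)=\int_{P_s}\ell_{i,s},\qquad e_i=\frac{V_i'(0)}{V'(0)}.
\end{equation}
The rational numbers $e_i$ depend only on $Y$ and the class of $X$. They take the place of the distances from the barycenter to the facets.

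\begin{theorem}\label{thm:main}
Let $X\subset Y$ be a nondegenerate hypersurface with $-K_Y-X$ ample, whose equation is a polynomial in powers $x_i^{d_i}$. Assume one of the following:
\begin{enumerate}
\item[(a)] all $d_i\geq 2$, and the class of $X$ is proportional to $-K_Y$;
\item[(b)] all $d_i\geq 12$.
\end{enumerate}
Then $X$ is K-semistable if and only if $e_i\leq 1$ for all $i$. It is K\"ahler--Einstein if and only if, in addition, $e_i<1$ whenever $x_i$ occurs in the equation.
\end{theorem}

The hypothesis on the equation says that each $D_i$ is fixed pointwise by a nontrivial diagonal symmetry of $X$. It plays the role of the non-reduced fibers in \cite{Suess}. Since K-semistability is open, the theorem also decides the question for hypersurfaces without any symmetry. We write $\delta(Y)$ for the reciprocal of the largest lattice distance from the barycenter of the anticanonical polytope to a facet. This is the stability threshold of a toric Fano manifold \cite{BJ}.

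\begin{corollary}\label{cor:general}
Let $H_0$ be a nef divisor on $Y$ whose polytope has dimension at least two, and let $-K_Y-dH_0$ be ample.
\begin{enumerate}
\item If $d\geq12$, a general $X\in|dH_0|$ is K-semistable if and only if all $e_i\leq1$.
\item If $d\geq2$ and $dH_0\sim_\QQ-\mu K_Y$, a general $X\in|dH_0|$ is K-semistable if and only if
\[\delta(Y)\geq(1-\mu)\,\frac{n+2}{n+1}.\]
\end{enumerate}
If the inequalities are strict, then $|dH_0|$ has K\"ahler--Einstein members. If one of them fails, then no smooth member is K-semistable.
\end{corollary}

There is also a local statement. For toric singularities the normalized volume is computed by a toric valuation, in accordance with \cite{FOW}. The Brieskorn--Pham case is treated in \cite{LST}. We obtain a formula for arbitrary Newton polyhedra.

\begin{theorem}\label{thm:local}
Let $f\in\CC[x_0^{d_0},\dots,x_n^{d_n}]$ with $n\geq2$, all $d_i\geq2$ and $f(0)=0$. Assume that $f$ is Newton nondegenerate and that $(1,\dots,1)$ is interior to its Newton polyhedron, so that $X=\{f=0\}$ is klt at the origin. Let $t(a)$ be the order of $f$ for the weights $a$. Then
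\[\hvol(X,0)=\min_{a\in\RR_{>0}^{n+1}}\frac{t(a)\,\bigl(a_0+\dots+a_n-t(a)\bigr)^n}{a_0\cdots a_n}.\]
\end{theorem}

The main tool is a lifting result, Proposition~\ref{prop:lift}. It extends a valuation on $X$ to the ambient torus in such a way that all sections lift with the same order of vanishing. Up to a toric term, this doubles the log discrepancy relative to the toric boundary. On the torus we can degenerate sections to their leading monomials, and there the diagonal symmetries win back a factor of two. The lifting adapts the argument of Ein, Lazarsfeld, Smith and Varolin \cite{ELSV} which places derivatives in multiplier ideals. The use of leading monomials to bound log canonical thresholds is due to de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}.

\begin{remark}
Some hypothesis on the equation is necessary in Theorem~\ref{thm:main}, see Section~\ref{sec:examples}. The constant $12$ comes from a crude estimate of volumes. We have not been able to decide whether it can be replaced by $2$.
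\end{remark}

\section{Stability and normalized volumes}\label{sec:prelim}
We work over $\CC$, and all valuations are quasi-monomial. Let $v$ be a valuation and $U$ a finite-dimensional space of rational functions or of sections. The \emph{total weight} $W_v(U)$ is the maximum of $\sum_j v(G_j)$ over all bases $(G_j)$ of $U$. It is attained by the bases adapted to the filtration given by $v$. For $U'\subset U$, the difference $W_v(U)-W_v(U')$ is the maximum of $\sum_j v(G_j)$ over all families in $U$ which map to a basis of $U/U'$.

For a log Fano pair $(X,B)$ with $L=-K_X-B$ one sets
\[S(v)=\lim_{k}\frac{W_v(H^0(X,kL))}{k\,h^0(X,kL)},\qquad \beta(v)=A_{X,B}(v)-S(v),\]
where $A_{X,B}$ is the log discrepancy \cite{BJ}. We use the following facts.
\begin{enumerate}
\item[(K1)] The pair is K-semistable if and only if $\beta(v)\geq0$ for all divisorial $v$ \cite{FujVal,Li}. It is K-polystable if and only if, in addition, every divisorial $v$ with $\beta(v)=0$ is proportional to the weight valuation of a one-parameter subgroup of $\Aut(X,B)$ \cite{FujArr,BX}.
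\item[(K2)] K-semistability and K-polystability are preserved in both directions by finite crepant Galois morphisms of log Fano pairs \cite{LZ,Zhuang}.
\item[(K3)] K-semistability is Zariski open in families of Fano manifolds \cite{BLX,Xu}.
\end{enumerate}

The normalized volume $\hvol$ of an $n$-dimensional klt germ is the infimum of $A(v)^n\vol(v)$ over the valuations centered at the closed point.
\begin{enumerate}
\item[(V1)] The infimum is attained by a quasi-monomial valuation, which is unique up to scaling \cite{Blum,Xu,XZ}. In particular it is invariant under any torus acting on the germ.
\item[(V2)] Passing to a crepant Galois cover of germs multiplies $\hvol$ by the degree \cite{XZ}.
\item[(V3)] $\hvol$ is lower semicontinuous in $\QQ$-Gorenstein families of klt germs \cite{BL}.
\end{enumerate}

\section{Toric hypersurfaces and their valuations}\label{sec:toric}
Let $T$ be a torus of dimension $n+1$ with character lattice $M$ and dual lattice $N$. Let $f\in\CC[M]$ be an irreducible Laurent polynomial with Newton polytope $\Delta$, and put
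\[t(a)=\min_{u\in\Delta}\la u,a\ra\qquad(a\in N_\RR).\]
We assume that $f$ is nondegenerate: its truncation to any face of $\Delta$ defines a smooth subscheme of $T$. Put $X^\circ=\{f=0\}\subset T$. We denote by $\tY$ any projective toric manifold on whose cones $t$ is linear, by $\partial\tY$ its boundary, and by $\tX$ the closure of $X^\circ$. The divisor $\partial\tY+\tX$ has simple normal crossings.

A valuation $v$ on $T$ or on $X^\circ$ defines $\trop(v)\in N_\RR$ by $\la m,\trop(v)\ra=v(\chi^m)$. We write $A_T$ for the log discrepancy of $(\tY,\partial\tY)$, and $A^\circ$ for that of $(\tX,\partial\tY|_{\tX})$. Both are nonnegative and independent of $\tY$. For $a\in N_\RR$ we write $\ord_a$ for the monomial valuation on $\CC[M]$ with weight $a$.

It is convenient to divide by the symmetries at the outset. So let $Y$ now be a $\QQ$-factorial projective toric variety on whose cones $t$ is linear, with primitive ray generators $\rho_i$. Assume $\dim\Delta\geq2$. The closure $X$ of $X^\circ$ is a normal Cartier divisor, linearly equivalent to $H=-\sum t(\rho_i)D_i$. Fix rational numbers $0<\alpha_i\leq1$, put $B=\sum(1-\alpha_i)D_i$ and $B_X=B|_X$, and assume that
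\[L=\sum\bigl(\alpha_i+t(\rho_i)\bigr)D_i\sim_\QQ-K_Y-B-X\]
is ample. Then $(X,B_X)$ is a log Fano pair. For $s\in\RR$ let
\[\ell_{i,s}(m)=\la m,\rho_i\ra+\alpha_i+(1-s)t(\rho_i),\qquad P_s=\{m\in M_\RR\mid \ell_{i,s}(m)\geq0\text{ for all }i\}.\]
We define $V$, $V_i$ and $e_i$ by \eqref{eq:e}. Theorem~\ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:pair}
Assume that either
\begin{enumerate}
\item[(a)] all $\alpha_i\leq1/2$ and the class of $H$ is proportional to that of $L$, or
\item[(b)] all $\alpha_i\leq1/12$.
\end{enumerate}
Then $(X,B_X)$ is K-semistable if and only if $e_i\leq\alpha_i$ for all $i$. It is K-polystable if and only if, in addition, $e_i<\alpha_i$ whenever $\rho_i$ is not constant on $\Delta$.
\end{theorem}

We first separate $\beta$ into a toric part and a remainder. Put
\[\kappa=\frac{V(0)}{V'(0)},\qquad b=\frac1{V'(0)}\,\frac{d}{ds}\Big|_{s=0}\int_{P_s}m\,dm,\qquad \Phi(a)=-\la b,a\ra-(1-\kappa)\,t(a).\]
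Differentiating $V_i$ gives
\begin{equation}\label{eq:phi}
\Phi(\rho_i)=\alpha_i-e_i.
\end{equation}

For an invariant Weil divisor $D$ let $\cA(D)\subset M$ be the set of lattice points of its polytope. For $\cA\subset M$ let $\CC[\cA]$ be the span of the corresponding characters. If $D$ is Cartier and $D-H$ is nef, then $H^1(Y,D-H)=0$, and so
\[U_D:=\CC[\cA(D)]\big/f\cdot\CC[\cA(D-H)]\]
is $H^0(X,D)$, viewed as a space of functions on $X^\circ$. Let $v$ be a valuation on $X$ and $a=\trop(v)$. We put
\begin{equation}\label{eq:EX}
\cE_v(D)=W_v(U_D)-\sum_{m\in\cA(D)}\la m,a\ra+\sum_{m\in\cA(D-H)}\bigl(\la m,a\ra+t(a)\bigr).
\end{equation}
This is the total weight of $v$ minus that of the quotient filtration induced by $\ord_a$. It is nonnegative, since $v(G|_X)\geq\ord_a(G)$ for all $G\in\CC[M]$. It depends only on the class of $D$.

\begin{lemma}\label{lem:beta}
The limit $E(v)=\lim_k\cE_v(kL)/(k\,h^0(X,kL))\geq0$ exists, and
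\[\beta(v)=A^\circ(v)+\Phi(a)-E(v).\]
\end{lemma}
\begin{proof}
Let $\alpha$ be the piecewise linear function on the fan with $\alpha(\rho_i)=\alpha_i$. Then $A_{X,B_X}(v)=A^\circ(v)+\alpha(a)$. A function $G\in U_{kL}$ vanishes as a section to order $v(G)+k(\alpha(a)+t(a))$. The sums over $\cA(kL+jH)$ are polynomials in $(k,j)$ as long as this divisor is nef and Cartier, and their leading parts are the corresponding integrals. Hence $h^0(X,kL)\sim V'(0)k^n$, and the two sums in \eqref{eq:EX} contribute $-(\la b,a\ra-\kappa t(a))V'(0)k^{n+1}+O(k^n)$. Therefore
\[S(v)=E(v)+\la b,a\ra-\kappa t(a)+\alpha(a)+t(a).\qedhere\]
\end{proof}

Suppose that a primitive $a\in N$ attains its minimum on a face of $\Delta$ of positive dimension. Choose $\tY$ with $a$ as a ray. The corresponding divisor meets $\tX$, and a component of the intersection gives a divisorial valuation $v_a$ with
\begin{equation}\label{eq:va}
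\trop(v_a)=a,\qquad A^\circ(v_a)=0,\qquad \beta(v_a)\leq\Phi(a).
\end{equation}

\begin{lemma}\label{lem:ubar}
\begin{enumerate}
\item If $(X,B_X)$ is K-semistable, then $e_i\leq\alpha_i$ for all $i$.
\item Suppose that $e_i\leq\alpha_i\leq1/2$ for all $i$. Then $\kappa\leq1/2$, and $\bar u=-b/(1-\kappa)$ is a point of $\Delta$ which is not a vertex. The function $\sigma(a)=\la\bar u,a\ra-t(a)$ satisfies
\[\Phi=(1-\kappa)\sigma\qquad\text{and}\qquad\sigma(\rho_i)<1/2\quad\text{for all }i.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:va}, $\Phi$ is nonnegative on the non-maximal cones of the normal fan of $\Delta$. It is linear on the maximal cones, and these are generated by their boundaries because $\dim\Delta\geq2$. So $\Phi\geq0$, and \eqref{eq:phi} applies.

(2) Let $\omega_i\in\ZZ_{\geq0}$ be the width of $\Delta$ with respect to $\rho_i$, and let $u\in\Delta$ maximize $\rho_i$. For $s\geq0$ we have $P_0+su\subset P_s$, hence $V_i(s)\geq V_i(0)+s\omega_iV(0)$. Thus $e_i\geq\kappa\omega_i$. Some $\omega_i$ is positive, so $\kappa\leq1/2$. The identity $\Phi=(1-\kappa)\sigma$ is immediate, and \eqref{eq:phi} gives $\sigma(\rho_i)\geq0$ for all $i$. This means $\bar u\in\Delta$, whence $\sigma(\rho_i)\leq\omega_i$. Now
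\begin{equation}\label{eq:strict}
\alpha_i=e_i+(1-\kappa)\sigma(\rho_i)\geq\kappa\omega_i+(1-\kappa)\sigma(\rho_i)\geq\sigma(\rho_i).
\end{equation}
Equality throughout would make $\alpha_i=\omega_i$ an integer. So $\sigma(\rho_i)<\alpha_i\leq1/2$. If $\bar u$ were a vertex, all $\sigma(\rho_i)$ would be integers, hence zero, and $\Delta$ would be a point.
\end{proof}

\section{Resolutions and lifts}\label{sec:lift}
This section involves only the nondegenerate polynomial $f$. We fix any point $\bar u\in\Delta$ and put $\sigma(a)=\la\bar u,a\ra-t(a)\geq0$.

\begin{proposition}\label{prop:lift}
Let $R\subset N$ be a finite set which positively spans $N_\RR$ and on which $\sigma<1/2$. Let $v$ be a valuation on $X^\circ$ with $\trop(v)=a$, and let
\[\tau>A^\circ(v)+2\sigma(a).\]
Then there is a valuation $w$ on $T$ with the following properties.
\begin{enumerate}
\item $\trop(w)=a$, $\;w(f)=t(a)+\tau$ and $A_T(w)=A^\circ(v)+\tau$.
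\item Every $G\in\CC[M]$ not divisible by $f$ is congruent modulo $f$ to some $\tG\in\CC[M]$ with $w(\tG)=v(G|_{X^\circ})$ and $\ord_\rho\tG\geq\ord_\rho G$ for all $\rho\in R$.
\end{enumerate}
\end{proposition}

The conditions on $\bar u$ are open, so we may take it to be rational. Cover $\tY$ by finitely many open sets $U_\iota$, each contained in a maximal affine toric chart. Let $u_\iota$ be the vertex of $\Delta$ which represents $t$ on the cone of that chart. Then $y_\iota=f\chi^{-u_\iota}$ is an equation of $\tX$ on $U_\iota$. We choose the cover so that each $U_\iota$ is of one of two kinds.
\begin{itemize}
\item $U_\iota$ is disjoint from $\tX$. Then we put $\theta_\iota=0$.
\item $U_\iota$ has \'etale coordinates $z_1,\dots,z_n,y_\iota$, and each component of $\partial\tY\cap U_\iota$ is given by one of the $z_j$. Then we put $\theta_\iota=\chi^{-u_\iota}\,\partial/\partial y_\iota$.
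\end{itemize}
The $\theta_\iota$ are local versions of differentiation with respect to $f$. They do not glue, but their values on a given function can be glued with a controlled error.

\begin{lemma}\label{lem:derivative}
For every nonzero $G\in\CC[M]$ there is $G'\in\CC[M]$ such that
\begin{equation}\label{eq:error}
w(G'-\theta_\iota G)\geq w(Gf)-2\la\bar u,\trop(w)\ra-A_T(w)
\end{equation}
for every $\iota$ and every valuation $w$ with center in $U_\iota$. Moreover,
\begin{equation}\label{eq:rays}
\ord_\rho(fG')\geq\ord_\rho G-2\sigma(\rho)\qquad\text{for all }\rho\in N.
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi\colon W\to\tY$ be a projective birational morphism from a manifold which is an isomorphism over $T\setminus\{Gf=0\}$, such that the complement $F$ of this open set has simple normal crossings. Let $\Omega$ be an invariant volume form on $T$. On $W$ consider the $\QQ$-divisor
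\[Z=\divisor(Gf)-2\divisor(\chi^{\bar u}).\]
It is $\QQ$-linearly trivial and supported on $F$. Let $\cJ$ be the sheaf of rational functions $h$ such that $h\Omega$ is a section of $\omega_W(F-\lceil Z\rceil)$.

The divisor $\partial\tY$ supports an ample divisor, and hence so does $\pi(F)$. Pulling back, we find a nef and big effective divisor $\Lambda$ whose support is all of $F$. For small rational $\varepsilon>0$ we have $F-\lceil Z\rceil=\lceil\varepsilon\Lambda-Z\rceil$. Kawamata--Viehweg vanishing \cite[Theorem~9.1.18]{Laz} now gives $H^1(W,\cJ)=0$.

On $U_\iota\cap U_\nu$ the function $\chi^{u_\iota-u_\nu}$ is a unit. The vector field $\xi=\chi^{u_\iota}(\theta_\iota-\theta_\nu)$ is therefore regular and tangent to $\partial\tY$. It is also tangent to $\tX$, because both $\theta_\iota y_\iota$ and $\theta_\nu y_\iota$ restrict to $\chi^{-u_\iota}$ there. So the contraction $\xi\lrcorner(\Omega/y_\iota)$ has logarithmic poles along $\partial\tY+\tX$, and
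\[\eta=\frac{\xi G}{G}\cdot\frac{\Omega}{y_\iota}=\frac{dG}{G}\wedge\Bigl(\xi\lrcorner\,\frac{\Omega}{y_\iota}\Bigr)\]
pulls back to a section of $\omega_W(F)$. We have
\[(\theta_\iota G-\theta_\nu G)\,\Omega=Gf\chi^{-2u_\iota}\,\eta.\]
Over $U_\iota$ the integral divisor $\divisor(Gf\chi^{-2u_\iota})$ exceeds $Z$ by $2\divisor(\chi^{\bar u-u_\iota})\geq0$. Hence the functions $\theta_\iota G-\theta_\nu G$ form a \v{C}ech cocycle with values in $\cJ$.

By the vanishing there are $h_\iota\in\cJ(\pi^{-1}U_\iota)$ such that $G'=\theta_\iota G-h_\iota$ does not depend on $\iota$. Since $(W,F)$ is log canonical, $A_T(w)\geq w(F+\divisor\Omega)$. Therefore $w(h_\iota)\geq w(Z)-A_T(w)$, which is \eqref{eq:error}. Along a prime divisor of $T$ contained in $F$ the coefficient of $Z$ is at least one. So $h_\iota$ has no poles on $T$, and $G'$ is a Laurent polynomial.

Finally, let $\ord_\rho$ have its center in $U_\iota$. The field $\chi^{u_\iota}\theta_\iota$ is a combination of invariant vector fields with regular coefficients, so $\ord_\rho(f\theta_\iota G)\geq\ord_\rho G$. As $A_T(\ord_\rho)=0$ and $\ord_\rho f=t(\rho)$, inequality \eqref{eq:error} gives $\ord_\rho(fh_\iota)\geq\ord_\rho G-2\sigma(\rho)$. This proves \eqref{eq:rays}.
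\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Choose a chart $U_0$ containing the center of $v$ on $\tX$, and write $y=y_0$. Expand $G\in\CC[M]$ along $\tX$ as $\sum_j g_jy^j$, where $g_j=(\partial_y^jG/j!)|_{\tX}$, and define
\[w(G)=\min_j\bigl(v(g_j)+j\tau\bigr).\]
The $v(g_j)$ are bounded below, because $G$ is a Laurent monomial in the $z_j$ times a regular function on $U_0$. The coordinates identify an \'etale neighborhood of $\tX\cap U_0$ in $U_0$ with one in $(\tX\cap U_0)\times\Aff^1$, compatibly with the boundaries. Under this identification $w$ is the product of $v$ and $\tau\ord_y$. Since $\la u_0,a\ra=t(a)$, property (1) follows.

For (2), consider all $\tG\equiv G$ modulo $f$ with $\ord_\rho\tG\geq\ord_\rho G$ for $\rho\in R$. They form a finite-dimensional affine space, on which $w$ takes finitely many values. Let $j(\tG)$ be the largest index at which the minimum defining $w(\tG)$ is attained. Choose $\tG$ with $w(\tG)$ maximal and, subject to this, with $j=j(\tG)$ minimal. If $j=0$, then $w(\tG)=v(G|_{X^\circ})$ and we are done.

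Suppose that $j>0$. Apply Lemma~\ref{lem:derivative} to $\tG$ and put $G^\sharp=\tG-f\tG'/j$. For $\rho\in R$ the valuation $\ord_\rho$ has integer values and $2\sigma(\rho)<1$. So \eqref{eq:rays} shows that $G^\sharp$ lies in our affine space. Since $f\theta_0=y\partial_y$, we obtain from \eqref{eq:error} and (1) that
\[w\bigl(f\tG'-y\partial_y\tG\bigr)\geq w(\tG)+2\bigl(t(a)+\tau\bigr)-2\la\bar u,a\ra-A^\circ(v)-\tau>w(\tG).\]
Write $\tG=\sum_i g_iy^i$. Up to terms of larger weight, $G^\sharp$ equals $\sum_i(1-i/j)g_iy^i$. Thus either $w(G^\sharp)>w(\tG)$, or the weights agree and $j(G^\sharp)<j$. Both contradict the choice of $\tG$.
\end{proof}

\section{Comparing weights}\label{sec:compare}
Let $w$ be a valuation on $T$ with $\trop(w)=a$. For a finite set $\cA\subset M$ put
\[\cE_w(\cA)=W_w(\CC[\cA])-\sum_{m\in\cA}\la m,a\ra\geq0.\]
This is invariant under translations of $\cA$. We abbreviate $\cE_w(\cA(D))$ to $\cE_w(D)$.

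\begin{lemma}\label{lem:monomial}
Let $\rho_1,\dots,\rho_r\in N$ span $N_\RR$, and let $a$ be a nonnegative combination of them. Let $\ell_i=\la\cdot,\rho_i\ra+c_i$ with $c_i\in\ZZ$ be nonnegative on $\cA$. Then
\[\cE_w(\cA)\leq A_T(w)\cdot\max_i\sum_{m\in\cA}\ell_i(m).\]
\end{lemma}
\begin{proof}
Write $a=\sum a_i\rho_i$ with $a_i\geq0$. The $\rho_i$ embed $M$ into $\ZZ^r$, and the resulting map $(\CC^*)^r\to T$ is an isogeny followed by a projection. Extend $w$ by a monomial valuation on the complementary factor, and then along the isogeny. In this way we get an extension to $\CC(x_1,\dots,x_r)$ with $w(x_i)=a_i$, whose log discrepancy on $\Aff^r$ is $A_T(w)+\sum a_i$.

Identify $\chi^m$ for $m\in\cA$ with $\prod x_i^{\ell_i(m)}$. This multiplies $\CC[\cA]$ by a fixed monomial. Any two filtrations of a vector space have a common adapted basis. So there is a basis adapted to $w$ whose lexicographic leading monomials are distinct. Its product $Q$ has leading monomial $x^q$ with $q_i=\sum_m\ell_i(m)$, and $\cE_w(\cA)=w(Q)-w(x^q)$.

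We may assume $q\neq0$ and put $\lambda=1/\max q_i$. A one-parameter subgroup with positive weights degenerates
\[\Bigl(\Aff^r,\ \lambda\divisor(Q)+\sum(1-\lambda q_i)\divisor(x_i)\Bigr)\]
to $(\Aff^r,\sum\divisor(x_i))$, and it moves every point to the origin. By semicontinuity of log canonicity \cite[Section~9.5.D]{Laz}, the first pair is log canonical. Its log discrepancy at $w$ is $A_T(w)-\lambda(w(Q)-w(x^q))$.
\end{proof}

The next two lemmas are needed only in case (b).

\begin{lemma}\label{lem:convex}
For every invariant Weil divisor $D$ on $Y$, the function $j\mapsto\cE_w(D+jH)$ is convex on $\ZZ$.
\end{lemma}
\begin{proof}
We first show that
\[\cE_w(D)-\cE_w(D-D_i)\leq\cE_w(D+H)-\cE_w(D+H-D_i).\]
Take a family of maximal weight in $\CC[\cA(D)]$ which maps to a basis modulo $\CC[\cA(D-D_i)]$. Multiply it by $\chi^u$, where $u$ is a vertex of $\Delta$ minimizing $\rho_i$. Modulo $\CC[\cA(D+H-D_i)]$, the result is a basis of the span of a set of monomials. Adding the missing monomials completes it to a basis of the whole quotient of $\CC[\cA(D+H)]$. These monomials contribute zero to $\cE_w$, which proves the inequality.

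After translating $\Delta$ we may assume that $H$ is effective. Removing its components one at a time and summing gives $\cE_w(D)-\cE_w(D-H)\leq\cE_w(D+H)-\cE_w(D)$.
\end{proof}

\begin{lemma}\label{lem:twelve}
If $e_i\leq c$ with $c>0$, then $V_i(\kappa)\leq6c\,V(0)$.
\end{lemma}
\begin{proof}
Translate so that $0\in\Delta$ and $t(\rho_i)=0$. Then $P_s$ increases with $s$, and $\ell=\ell_{i,s}$ does not depend on $s$. Where $P_s$ has interior points, $V_i'(s)$ is the sum over $j$ of $-t(\rho_j)\geq0$ times the integral of $\ell$ over the $j$-th facet. Let $u\in\Delta$ minimize $\rho_j$. For $s'>s$, translation by $(s'-s)u$ maps the $j$-th facet of $P_s$ into that of $P_{s'}$ and does not decrease $\ell$. Hence $V_i$ is convex on $\RR$.

The function $V$ is log-concave, so $V(-2\kappa)\leq\exp(-2)V(0)$. Berwald's inequality for the nonnegative affine function $\ell$ gives $V(0)\int_{P_0}\ell^2\leq2V_i(0)^2$. By Cauchy--Schwarz, $V_i(-2\kappa)\leq\sqrt2\exp(-1)V_i(0)$. Convexity now yields
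\[\bigl(1-\sqrt2\exp(-1)\bigr)V_i(0)\leq2\kappa V_i'(0)\leq2c\,V(0),\]
and so $V_i(0)\leq4.2\,c\,V(0)$.

By Pr\'ekopa's theorem the function $J(s)=\int_{P_s}(\ell+c)=V_i(s)+cV(s)$ is log-concave. We have $J(0)=xc\,V(0)$ with $1\leq x\leq5.2$, and $\kappa J'(0)\leq2c\,V(0)$. Hence
\[J(\kappa)\leq x\exp(2/x)\,c\,V(0)\leq8c\,V(0).\]
For $s\geq0$ the function $V$ is a polynomial whose coefficients are mixed volumes. So $V(\kappa)\geq V(0)+\kappa V'(0)=2V(0)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By Lemma~\ref{lem:ubar}(1) we may assume $e_i\leq\alpha_i$ for all $i$. Take $\bar u$ and $\sigma$ from Lemma~\ref{lem:ubar}(2). We claim that every valuation $v$ on $X$, with $a=\trop(v)$, satisfies
\begin{equation}\label{eq:key}
\beta(v)\geq\kappa\,\bigl(A^\circ(v)+\sigma(a)\bigr).
\end{equation}

Choose $\tau>A^\circ(v)+2\sigma(a)$, and take $w$ from Proposition~\ref{prop:lift} with $R=\{\rho_i\}$. Let $D$ be Cartier with $D-H$ nef. A basis of $U_D$ adapted to $v$ lifts to $\CC[\cA(D)]$ without loss of weight. Together with $f$ times a basis of $\CC[\cA(D-H)]$ adapted to $w$, the lifts form a basis of $\CC[\cA(D)]$. Therefore
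\begin{equation}\label{eq:step}
\cE_w(D)-\cE_w(D-H)\geq\cE_v(D)+\tau\cdot\#\cA(D-H).
\end{equation}
If $D\sim_\QQ kL$ and $k\to\infty$, the right-hand side is asymptotic to $(E(v)+\kappa\tau)V'(0)k^{n+1}$.

In case (a) write $H\sim_\QQ\lambda L$. Sum \eqref{eq:step} over $D=H,2H,\dots,jH$, and bound $\cE_w(jH)$ by Lemma~\ref{lem:monomial}. Letting $j\to\infty$ we get
\[\frac{(E(v)+\kappa\tau)V'(0)}{(n+2)\lambda}\leq A_T(w)\max_iV_i(0).\]
Here $V_i(s)=(1+\lambda s)^{n+2}V_i(0)$, so this reads $E(v)+\kappa\tau\leq A_T(w)\max_ie_i$.

In case (b) take $D=kL$ and $j=\lfloor\kappa k\rfloor$. By Lemma~\ref{lem:convex} the left-hand side of \eqref{eq:step} is at most $\cE_w(kL+jH)/j$. Let $k\to\infty$. Lemma~\ref{lem:monomial}, followed by Lemma~\ref{lem:twelve} with $c=1/12$, gives
\[(E(v)+\kappa\tau)V'(0)\leq A_T(w)\max_i\frac{V_i(\kappa)}{\kappa}\leq\frac12A_T(w)V'(0).\]

In both cases $E(v)+\kappa\tau\leq\frac12(A^\circ(v)+\tau)$. Letting $\tau$ decrease to $A^\circ(v)+2\sigma(a)$, we obtain
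\[E(v)\leq(1-\kappa)A^\circ(v)+(1-2\kappa)\sigma(a).\]
Together with Lemma~\ref{lem:beta} and $\Phi=(1-\kappa)\sigma$, this proves \eqref{eq:key}. In particular the pair is K-semistable.

By \eqref{eq:phi}, the additional condition in the theorem says that $\bar u$ lies in the relative interior of $\Delta$. Suppose this holds, and let $v$ be divisorial with $\beta(v)=0$. By \eqref{eq:key} we have $A^\circ(v)=0$ and $\sigma(a)=0$. So $v$ is a log canonical place of $(\tX,\partial\tY|_{\tX})$, and $a$ is constant on $\Delta$. After scaling, $a$ is a nontrivial one-parameter subgroup of $T$ preserving $X$. Choose $\tY$ with $a$ as a ray. The corresponding divisor meets $\tX$ in an irreducible divisor, birational to $X^\circ/\CC^*$, and $v$ must be proportional to its order of vanishing. This is the weight valuation of $a$. By (K1) the pair is K-polystable.

Conversely, suppose that the pair is K-polystable and that $\bar u$ lies on a proper face of $\Delta$. Let $a\in N$ be a primitive vector cutting out this face. The face is not a vertex, so \eqref{eq:va} gives $\beta(v_a)\leq\Phi(a)=0$. Hence $v_a$ comes from a one-parameter subgroup of $\Aut(X,B_X)$. This subgroup preserves $X^\circ$, the complement of the support of $B_X$. Units on $X^\circ$ are eigenfunctions of any torus action, so each $\chi^m$ is an eigenfunction, with weight proportional to $v_a(\chi^m)=\la m,a\ra$. Thus the subgroup $a$ of $T$ preserves $X^\circ$. Then $a$ is constant on $\Delta$, a contradiction.
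\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M'=\{m\in M\mid\la m,\rho_i\ra\in d_i\ZZ\text{ for all }i\}$, and let $\Gamma\subset T$ be the finite group dual to $M/M'$. Dividing the equation of $X$ by one of its monomials gives a Laurent polynomial $f\in\CC[M']$. It is nondegenerate on $T/\Gamma$, since $T\to T/\Gamma$ is \'etale.

The vector $\rho_i/d_i$ lies in the dual of $M'$. So the primitive generator of its ray in that lattice is $\alpha_i\rho_i$ with $\alpha_i\leq1/d_i$, and $1/\alpha_i$ is the ramification index of $Y\to Y/\Gamma$ along $D_i$. Hence $X\to(X/\Gamma,B_{X/\Gamma})$ is a crepant Galois morphism onto a pair as in Theorem~\ref{thm:pair}. The polytopes $P_s$ are unchanged, and $e_i$ is multiplied by $\alpha_i$. The variable $x_i$ occurs in the equation exactly when $\rho_i$ is not constant on $\Delta$. The theorem now follows from Theorem~\ref{thm:pair}, (K2) and \cite{CDS,Tian15,Berman}.
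\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Substituting $x_i^d$ for $x_i$ in a general equation of class $H_0$ gives a nondegenerate member of $|dH_0|$ to which Theorem~\ref{thm:main} applies. If all $e_i\leq1$, a general member is therefore K-semistable by (K3). Conversely, if some smooth member is K-semistable, then so is a general one. A general member is nondegenerate, so Lemma~\ref{lem:ubar}(1) with $\alpha_i=1$ gives $e_i\leq1$. In case (2), homogeneity gives $e_i=\frac{n+2}{n+1}V_i(0)/V(0)$. Thus $\max_ie_i=\frac{n+2}{n+1}(1-\mu)/\delta(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Denote the function to be minimized by $\Psi$. It is homogeneous of degree zero.

\emph{The minimum is attained.} By hypothesis, $\sum a_i-t(a)\geq c\max a_i$ for some $c>0$. Suppose that $a_0$ is the unique smallest weight and that all monomials of $f$ of lowest weight contain $x_0$. Raising $a_0$ then increases neither $t(a)/a_0$ nor $\sum a_i-t(a)$. So we may restrict attention to those $a$ for which $t(a)$ is at least the second smallest weight. For these, $\Psi(a)\geq c^n\max a_i/\min a_i$. Hence a minimizer exists.

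\emph{The first-order condition.} Pass to the coordinates $y_i=x_i^{d_i}$ and put $\alpha_i=1/d_i\leq1/2$. Up to the factor $\prod d_i$, the function becomes
\[\Psi(a)=t(a)\bigl(\la\alpha,a\ra-t(a)\bigr)^n\Big/\prod a_i.\]
Let $\xi$ be a minimizer, $f_0$ the initial form of $f$ for $\xi$, and $\Delta$ the Newton polytope of $f_0$. From now on $t$ refers to $\Delta$, which does not change $t(\xi)$. Put
\[A=\la\alpha,\xi\ra-t(\xi),\qquad e_i=\frac{A}{n\xi_i},\qquad\kappa=\frac{A}{n\,t(\xi)}.\]
The directional derivatives of $\log\Psi$ at $\xi$ are nonnegative, which means
\[\la\alpha-e,a\ra\geq(1-\kappa)\,t(a)\qquad\text{for all }a\in\RR^{n+1}.\]
Let $\rho_i$ be the standard basis vectors and $\omega_i=\max_{u\in\Delta}u_i$. Since $\la u,\xi\ra=t(\xi)$ on $\Delta$, we have $e_i\geq\kappa\omega_i$. Taking $a=\rho_i$ gives $\alpha_i\geq t(\rho_i)+\kappa(\omega_i-t(\rho_i))$. Hence $t(\rho_i)=0$, $e_i\leq\alpha_i$ and $\kappa\leq1/2$. It follows that $\bar u=(\alpha-e)/(1-\kappa)$ lies in $\Delta$. As in \eqref{eq:strict} we get $\sigma(\rho_i)=\bar u_i<\alpha_i$.

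Let $X_0=\{f_0=0\}$ and $B=\sum(1-\alpha_i)\divisor(y_i)$. We have $\la\alpha,a\ra>t(a)$ for all nonzero $a\geq0$. So a toric resolution shows that $(\Aff^{n+1},B+X_0)$ is plt. Therefore $X_0$ is normal and irreducible, and it is klt with the different $B_0$ as boundary. For a valuation $v$ on $X_0$ with $\trop(v)=a$, adjunction gives
\[A_{X_0,B_0}(v)=A^\circ(v)+\la\alpha,a\ra-t(a).\]

\emph{The volume of the cone.} Let $v$ minimize the normalized volume of $(X_0,B_0)$. By (V1) it is invariant under the torus $T_0\subset T$ whose cocharacters are constant on $\Delta$. Apply Proposition~\ref{prop:lift} to $f_0$, taking for $R$ the $\rho_i$ together with a basis of these cocharacters and its negative. The lifts of $T_0$-homogeneous polynomials are then polynomials of the same $T_0$-weight.

Let $\cA_k$ be the set of monomials of $\xi$-weight at most $k$, and let $U_k$ be the image of $\CC[\cA_k]$ in $\CC[X_0]$. We have $\dim U_k\sim\vol(\xi)k^n/n!$, where $\vol(\xi)=t(\xi)/\prod\xi_i$. Put $\gamma=(\vol(\xi)/\vol(v))^{1/n}$. Counted with multiplicity, the $j$-th smallest value of $v$ on $\CC[X_0]$ is asymptotic to $(n!\,j/\vol(v))^{1/n}$. Hence
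\[W_v(U_k)\geq\Bigl(\frac{n}{n+1}\gamma-o(1)\Bigr)k\dim U_k.\]
For each $j\geq0$, lift a homogeneous basis of $U_{k-jt(\xi)}$ adapted to $v$ and multiply it by $f_0^j$. Together these form a basis of $\CC[\cA_k]$. Summing their weights gives
\[\frac{W_w(\CC[\cA_k])}{k\,\#\cA_k}\geq\frac1{n+2}\Bigl(n\gamma+\frac{w(f_0)}{t(\xi)}\Bigr)-o(1).\]
The mean exponent of $y_i$ on $\cA_k$ is asymptotic to $k/((n+2)\xi_i)$. Apply Lemma~\ref{lem:monomial}, multiply by $(n+2)A/n$, and use $e_i\leq1/2$. This yields
\[A\gamma+\kappa\bigl(t(a)+\tau\bigr)\leq\la e,a\ra+\tfrac12\bigl(A^\circ(v)+\tau\bigr).\]
Let $\tau$ decrease to $A^\circ(v)+2\sigma(a)$ and substitute $e=\alpha-(1-\kappa)\bar u$. We obtain
\[A\gamma\leq A_{X_0,B_0}(v)-\kappa\bigl(A^\circ(v)+\sigma(a)\bigr).\]
Thus $\hvol(X_0,B_0)\geq A^n\vol(\xi)=\Psi(\xi)$.

\emph{Conclusion.} Return to the coordinates $x_i$. The hypersurface $X_1=\{f_0=0\}$ is a crepant Galois cover of $(X_0,B_0)$ of degree $\prod d_i$. It is normal and klt, since the plt property pulls back. By (V2), $\hvol(X_1,0)\geq\min\Psi$. Let $a$ be any positive integral weight for which the initial form of $f$ is $f_0$. It degenerates $X$ to $X_1$, so $\hvol(X,0)\geq\min\Psi$ by (V3). The weighted blowup with weights $a$ gives a prime divisor over $X$ with log discrepancy $\sum a_i-t(a)$ and volume $t(a)/\prod a_i$. Hence $\hvol(X,0)\leq\Psi(a)$. The rays of such $a$ come arbitrarily close to the minimizer, and the theorem follows.
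\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Quartics with a double linear subspace}
For $p\geq3$ let $Y$ be the blowup of $\PP^{2p-1}$ along a linear $\PP^{p-2}$, with hyperplane class $h$ and exceptional divisor $F$. Then $-K_Y=p(2h-F)$. The members of $|4h-2F|$ are the strict transforms of quartics which are double along the subspace. A general one among those written in the squares of the coordinates falls under Theorem~\ref{thm:main}(a).

The distance from the barycenter of the anticanonical polytope to the facet of $F$ is $pz_p$, where
\[z_p=\frac{\int_0^1z\,(1+z)^p(1-z)^{p-2}\,dz}{\int_0^1(1+z)^p(1-z)^{p-2}\,dz}.\]
The distances to the other facets are $p(1+z_p)/(p+1)$ and $p(1-z_p)/(p-1)$. They are smaller as soon as $pz_p>1$, and then $\max e_i=\frac{2p(p-2)}{2p-1}z_p$. One finds:
\[
\begin{array}{c|ccc}
p&3&4&5\\\hline
z_p&6/13&101/264&317/955\\
\max e_i&36/65&202/231&634/573
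\end{array}
\]
So these fourfolds and sixfolds are K\"ahler--Einstein, although the ambient manifolds are K-unstable. In dimension eight no smooth member of the linear system is K-semistable.

\subsection{A hypersurface without symmetries}
Let $X\subset\PP^1\times\PP^2$ be general of bidegree $(1,1)$. It is nondegenerate, and $P_s$ is the product of an interval of length $1+s$ and a triangle of side $2+s$. Formula \eqref{eq:e} gives $e_i=3/4$ for the divisors of the first factor and $e_i=5/6$ for those of the second. But $X$ is the blowup of $\PP^2$ in a point, which is K-unstable. The destabilizing exceptional curve meets the torus. Hence the hypothesis on the equation cannot be dropped from Theorem~\ref{thm:main}.

\end{document}
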